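\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\pder}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{property}{Property}

\begin{document}
\title{\LARGE\bf Symmetric polynomials and quantum\\ measurement: from entropy to subentropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jozsa and Mitchison showed that the entropy $H$ and subentropy $Q$ of a $d$-dimensional state are Bernstein functions of its elementary symmetric polynomials $e_2,\ldots,e_d$, and Pick functions of each $e_k$ separately. These two quantities are the extreme cases of the average entropy $S$ left by a measurement made in a random basis. We prove that for every measurement, specified by one Kraus operator per outcome, $S$ is a Bernstein function and a Pick function of each $e_k$, and jointly of each consecutive pair. We then determine all the sets of variables in which these properties hold. In particular, for $d\ge4$ they hold in all the variables jointly if and only if each effect has rank at most two or is a multiple of the identity. Whenever they hold we give the L\'evy--Khintchine measure and prove joint operator monotonicity and a multivariate trace inequality; for $H$ and $Q$ this answers two questions of Jozsa and Mitchison. The same results hold for Tsallis entropies of order between $0$ and $2$ and for log-determinants.
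\end{abstract}

\section{Introduction}\label{intro}

A measure of information becomes a symmetric function of the eigenvalues of a quantum state once it is averaged over all choices of basis. It can then be written in terms of the coefficients of the characteristic polynomial. Jozsa and Mitchison \cite{jm} found that in these coordinates the entropy and the subentropy have strong positivity properties. In this paper we ask how much of that structure belongs to quantum measurements in general, and we give an exact answer.

Let $\rho$ be a density matrix in dimension $d\ge2$, with eigenvalues $x_1,\ldots,x_d$, and put
\[ e_0=1,\qquad e_k=\sum_{i_1<\cdots<i_k}x_{i_1}\cdots x_{i_k}. \]
Thus $e_1=1$, and $(e_2,\ldots,e_d)$ lies in the cone $\cE^+=[0,\infty)^{d-1}$. The states fill a part of this cone with non-empty interior, and our functions will be continued analytically to the rest. With $\eta(x)=-x\ln x$, the entropy and subentropy are
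\[ H=\sum_i\eta(x_i),\qquad Q=-\sum_i\frac{x_i^d\ln x_i}{\prod_{j\ne i}(x_i-x_j)}. \]

By a \emph{measurement} we mean a finite family $\cM=\{K_j\}$ of $d\times d$ matrices whose \emph{effects} $B_j=K_j^\dagger K_j$ sum to $\one$. The outcome and the residual system have the joint state $\bigoplus_jK_j\rho K_j^\dagger$. Let $\av{\cdot}$ denote the average over a Haar distributed unitary $U$, let $\rho_0$ be any pure state, and define
\begin{equation}\label{Fdef}
F(\rho)=\sum_j\av{\tr f(K_jU\rho U^\dagger K_j^\dagger)-\tr f(K_jU\rho_0U^\dagger K_j^\dagger)}.
\end{equation}
We write $S$ for $F$ in the principal case $f=\eta$. It has the following significance.\\
(a) Take any ensemble of pure states with density matrix $\rho$, and apply $\cM$ in a random, known basis. Then $S(\rho)$ is the average Holevo quantity of the resulting ensemble, since all the pure states have the same average output entropy.\\
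(b) The trivial measurement $\{\one\}$ gives $S=H$. A complete von Neumann measurement gives $S=Q$, by the formula of Jozsa, Robb and Wootters \cite{jrw}.

More generally we allow any $f$ of the form
\begin{equation}\label{fclass}
f(x)=\int_{(0,\infty)}\Big[\ln\Big(1+\frac x\sigma\Big)-x\ln\Big(1+\frac1\sigma\Big)\Big]\,m(d\sigma),
\end{equation}
where $m\neq0$ is a positive measure with $\int\ln(1+\sigma^{-2})\,m(d\sigma)<\infty$. Lebesgue measure gives $\eta$. The measure $\frac{\alpha\sin\pi\alpha}{\pi(1-\alpha)}\sigma^{\alpha-1}d\sigma$ gives the Tsallis function $(x^\alpha-x)/(1-\alpha)$ for $0<\alpha<2$, $\alpha\ne1$ (cf.\ \cite{sra}). A point mass gives a log-determinant, because linear terms in $f$ cancel in eq.~(\ref{Fdef}).

That $H$ increases with each of $e_2,\ldots,e_d$ was shown in \cite{mj04}, and again in \cite{fannes}. The main results of \cite{jm} are that $H$ and $Q$ are multivariate Bernstein functions, with explicit L\'evy--Khintchine densities, and that they are Pick functions of one $e_k$ at a time. \v{S}ilhav\'y \cite{silhavy} and Sra \cite{sra} extended the monotonicity to sums $\sum_if(x_i)$ in which $f$ is a superposition of logarithms, and the class (\ref{fclass}) comes from their work. In our terms such sums belong to the trivial measurement. In another direction, Nichols and Wootters \cite{nw} interpolated between $H$ and $Q$. Zhang, Zhang and Ma \cite{zzm} recently expressed those interpolating entropies through randomly oriented partial projective measurements, and used this to prove subadditivity. To our knowledge even the sign of $\partial S/\partial e_k$ has not been determined for general measurements.

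We will see that $F$ is always a Bernstein function and a Pick function of each consecutive pair $(e_k,e_{k+1})$. For a set of variables whose smallest index is $a$ and whose largest is at least $a+2$, each property holds exactly when every effect has rank at most $a$ or is a multiple of $\one$ (Theorem \ref{main}). This criterion does not depend on $f$. The theorem contains the results of \cite{jm} just quoted, and strengthens their separate Pick property to a joint one. It also yields the multivariate forms of operator monotonicity and of Audenaert's trace inequality that were asked for in \cite{jm} (Theorem \ref{operator}).

\section{Haar averages and half-axis formulae}\label{halfaxis}

Our first task is to carry out the average in eq.~(\ref{Fdef}) in a way that displays the $e_k$. For any $d\times d$ matrix $X\ge0$, with symmetric polynomials $e_n$, put
\begin{equation}\label{PG}
q(\tau)=\det(\tau\one+X)=\sum_{n=0}^de_n\tau^{d-n},\qquad P_n(\tau)=\frac{e_n\tau^{d-n}}{q(\tau)},\qquad G_k(\tau)=\sum_{n\ge k}P_n(\tau).
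\end{equation}
For each $\tau>0$ the $P_n$ form a probability distribution, with tails $G_k$ and mean
\begin{equation}\label{mean}
\nu(\tau)=\sum_nnP_n=\sum_{k=1}^dG_k=-\tau\frac{d}{d\tau}\ln\frac{q(\tau)}{\tau^d}.
\end{equation}
We write $G_k(\tau;X)$ when the matrix needs to be shown. Note that $G_k(\tau;cX)=G_k(\tau/c;X)$ for $c>0$, and that $0\le G_k\le\min(1,\tr X/\tau)$ for $k\ge1$.

The $k$th \emph{pivot} of a matrix $Y\ge0$ is
\[ D_k(Y)=\min\{v^\dagger Yv:\ v_k=1,\ v_l=0\mbox{ for }l>k\}. \]
For $Y>0$ this is the ratio of the leading principal minors of orders $k$ and $k-1$. We will use the Gelfand--Naimark integral \cite{gn} (see also \cite{kk}): if $X>0$ has distinct eigenvalues $x_i$, and $s_1,\ldots,s_d$ are complex numbers with the $s_j-j$ distinct, then
\begin{equation}\label{GN}
\av{\prod_{k}D_k(U^\dagger XU)^{s_k}}=\frac{\det[x_i^{s_j+d-j}]}{\det[x_i^{d-j}]}\,\prod_{i<j}\frac{j-i}{s_i-s_j+j-i}.
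\end{equation}

It helps to place the pivots in a different coupling. Let $u_1,\ldots,u_d$ be the columns of $U$, and let $\cV_k$ be the span of $u_2,\ldots,u_k$, with $\cV_1=\{0\}$. For $B\ge0$ let $\delta_k(B)$ be the squared distance from $B^{1/2}u_1$ to $B^{1/2}\cV_k$. Exchanging the columns $u_1$ and $u_k$ shows that $\delta_k(B)$ has the same distribution as $D_k(U^\dagger BU)$. Since the subspaces $\cV_k$ increase,
\begin{equation}\label{order}
\|B\|\ge\delta_1(B)\ge\delta_2(B)\ge\cdots\ge\delta_d(B)\ge0.
\end{equation}
The next lemma says that a randomly oriented Kraus operator acts on each tail $G_k$ as a random change of scale.

\begin{lemma}\label{twirl}
For $X\ge0$, $B=K^\dagger K$, $1\le k\le d$ and $\tau>0$,
\begin{equation}\label{twirleq}
\av{G_k(\tau;KUXU^\dagger K^\dagger)}=\av{G_k(\tau;\delta_k(B)X)}.
\end{equation}
\end{lemma}

\begin{proof}
First let $X>0$ have distinct eigenvalues, and put $p(z)=\prod_i(z-x_i)$. In eq.~(\ref{GN}) take $s_k=s$ with $0<\Re s<1$, and the other exponents zero. By Cramer's rule the ratio of determinants is the coefficient of $z^{d-k}$ in the Lagrange polynomial
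\[ \sum_i\frac{x_i^{s+d-k}}{p'(x_i)}\,\frac{p(z)}{z-x_i}. \]
The coefficient of $z^{d-k}$ in $p(z)/(z-x_i)$ is $\sum_{n<k}(-1)^ne_nx_i^{k-1-n}$. Also $\sum_{n<k}(-1)^ne_nz^{d-n}/p(z)=1-G_k(-z)$. So the ratio equals
\[ \sum_i\frac{x_i^{s-1}}{p'(x_i)}\sum_{n<k}(-1)^ne_nx_i^{d-n}
=-\frac1{2\pi i}\oint z^{s-1}G_k(-z)\,dz
=\frac{\sin\pi s}{\pi}\int_0^\infty\tau^{s-1}G_k(\tau)\,d\tau. \]
The contour encloses the $x_i$ and avoids $(-\infty,0]$. In the last step it is opened into a keyhole, as in \cite{jm}; the arcs contribute nothing because $G_k(-z)$ is bounded near $0$ and is $O(1/|z|)$ at infinity. Hence
\begin{equation}\label{mellin}
\int_0^\infty\tau^{s-1}G_k(\tau;X)\,d\tau=C_k(s)\av{\delta_k(X)^s},
\end{equation}
with $C_k(s)$ independent of $X$. By continuity this holds for all $X>0$.

Now let $X,B>0$. The matrix $KUXU^\dagger K^\dagger$ has the same spectrum as $Y=X^{1/2}U^\dagger BUX^{1/2}$. We apply the standard argument for the product rule of spherical functions. Take a second, independent Haar unitary $V$, and write $X^{1/2}V=WT$ with $W$ unitary and $T$ upper triangular. Then $V^\dagger XV=T^\dagger T$ and $V^\dagger YV=T^\dagger(UW)^\dagger B(UW)T$, so
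\[ D_k(V^\dagger YV)=D_k(V^\dagger XV)\,D_k\big((UW)^\dagger B(UW)\big). \]
The unitary $UW$ is Haar distributed and independent of $V$. By eq.~(\ref{mellin}), both sides of eq.~(\ref{twirleq}) therefore have Mellin transform $C_k(s)\av{\delta_k(X)^s}\av{\delta_k(B)^s}$ on $0<\Re s<1$. Both are continuous in $\tau$, so they are equal.

For singular $X$ or $B$, add $\epsilon\one$ to each and let $\epsilon\downarrow0$. The definition of $D_k$ gives $D_k(Y+\epsilon\one)\downarrow D_k(Y)$ for every $Y\ge0$, and bounded convergence applies.
\end{proof}

The measurement and the function $f$ will enter only through the \emph{weights}
\begin{equation}\label{weights}
w_k(\tau)=\sum_j\av{m\big((0,\tau\delta_k(B_j)]\big)},\qquad \psi_n(\tau)=\sum_{k=1}^nw_k(\tau),\qquad\psi_0=0.
\end{equation}
Each $w_k$ is the distribution function of a positive measure $dw_k$ on $(0,\infty)$. By eq.~(\ref{order}),
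\begin{equation}\label{worder}
w_1\ge w_2\ge\cdots\ge w_d\ge0,
\end{equation}
so $\psi_n$ is concave in $n$. Since $\delta_1(B_j)\le1$, the weight $w_1(\tau)$ is at most a constant times $m((0,\tau])$, and our condition on $m$ gives
\begin{equation}\label{integrable}
\int_0^\infty\frac{w_1(\tau)}{(1+\tau)^2}\,\frac{d\tau}\tau<\infty.
\end{equation}
As $w_1$ is non-decreasing, it follows that $w_1(\tau)=o(\tau^2)$ at infinity. A superscript $0$ will refer to a pure state. Thus $q^0=\tau^d+\tau^{d-1}$, $G_1^0=1/(1+\tau)$, and $G_k^0=0$ for $k\ge2$.

\begin{proposition}\label{halfprop}
For every measurement and every $f$ of the form (\ref{fclass}) we have the half-axis formula
\begin{equation}\label{half}
F=\int_0^\infty\sum_{k=1}^dw_k\,(G_k-G_k^0)\,\frac{d\tau}\tau=\int_0^\infty\sum_{n=0}^d\psi_n\,(P_n-P_n^0)\,\frac{d\tau}\tau .
\end{equation}
\end{proposition}

\begin{proof}
Eq.~(\ref{mean}) gives $\ln\det(\one+Y/\sigma)=\sum_k\int_\sigma^\infty G_k(\tau;Y)\,d\tau/\tau$. Applying Lemma \ref{twirl} and rescaling $\tau$, we get
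\begin{equation}\label{logdet}
\av{\ln\det(\one+KUXU^\dagger K^\dagger/\sigma)}=\int_0^\infty\sum_k\Pr[\tau\delta_k(B)\ge\sigma]\,G_k(\tau;X)\,\frac{d\tau}\tau.
\end{equation}
Insert eq.~(\ref{fclass}) into eq.~(\ref{Fdef}). On $0\le x\le1$ the integrand of eq.~(\ref{fclass}) lies between $0$ and a constant times $\ln(1+\sigma^{-2})$, so we may average first. The linear terms cancel, and what remains is the difference of eq.~(\ref{logdet}) at $X=\rho$ and $X=\rho_0$, summed over $j$ and integrated against $m$. Since $G_k\ge G_k^0$, Tonelli's theorem gives the first expression. The second is a rearrangement of the finite sum.
\end{proof}

We take eq.~(\ref{half}) as the definition of $F$ on all of $\cE^+$. On bounded subsets of the cone, $P_n-P_n^0=O((1+\tau)^{-2})$ uniformly. So $F$ is finite and continuous by eq.~(\ref{integrable}), and it is non-negative because $G_k\ge G_k^0$ still holds. The same bound holds locally uniformly for complex $(e_2,\ldots,e_d)$ such that $q$ has no zero on $[0,\infty)$. There $F$ is holomorphic and may be differentiated under the integral. In particular, on the interior of $\cE^+$ it is the analytic continuation of eq.~(\ref{Fdef}).

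\section{Properties of $S$ and $F$}\label{properties}

We collect here some consequences of the half-axis formula. The proofs are in the Appendix.

For the entropy the weights are linear, $w_k(\tau)=\lambda_k\tau$ with $\lambda_k=\sum_j\av{\delta_k(B_j)}$. Hence
\begin{equation}\label{Ssum}
S=\sum_{k=1}^d\lambda_kQ_k,\qquad Q_k=\int_0^\infty(G_k-G_k^0)\,d\tau,\qquad1=\lambda_1\ge\cdots\ge\lambda_d\ge0.
\end{equation}
The trivial measurement has all $\lambda_k=1$, and a complete von Neumann measurement has $\lambda_k=0$ for $k\ge2$. So
\[ H=Q_1+\cdots+Q_d,\qquad Q=Q_1, \]
which are the two half-axis formulae of \cite{jm}, and $Q\le S\le H$. The $\lambda_k$ can themselves be expressed through the $Q_k$ of the effects. For a projective measurement with ranks $r_j$ one finds $\lambda_k=\sum_j(r_j-k+1)_+/(d-k+1)$. See Property \ref{closed}.

Two facts will be needed in the next section. The first says when eq.~(\ref{worder}) is strict: $w_k$ and $w_{k+1}$ coincide exactly when every effect has rank less than $k$ or is a multiple of $\one$ (Property \ref{strict}). The second is a formula for all derivatives in the interior of $\cE^+$ (Property \ref{derivs}):
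\begin{equation}\label{der}
\frac{(-1)^{M-1}}{(M-1)!}\,\frac{\partial^MF}{\partial e_{n_1}\cdots\partial e_{n_M}}
=\int_0^\infty\Big(\prod_{i=1}^M\frac{\tau^{d-n_i}}{q}\Big)\Big[\sum_{i=1}^M\psi_{n_i}-M\sum_n\psi_nP_n\Big]\frac{d\tau}\tau .
\end{equation}

The integrand in eq.~(\ref{der}) can change sign even for $M=1$. Nevertheless we will find that
\begin{equation}\label{mono}
e_k(\rho)\le e_k(\rho')\ \mbox{ for all }k\quad\Longrightarrow\quad F(\rho)\le F(\rho').
\end{equation}
See Property \ref{monotone}. This goes beyond Schur concavity. For instance, the spectra $(\frac12,\frac12,0)$ and $(\frac23,\frac16,\frac16)$ are not comparable by majorisation. They both have $e_2=\frac14$ and the second has the larger $e_3$, so it has the larger $S$ for every measurement. Property \ref{capacity} gives the corresponding inequality for log-determinants of random matrix products.

\section{$S$ and $F$ as Bernstein and Pick functions}\label{bernstein}

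Let $I$ be a non-empty subset of $\{2,\ldots,d\}$, with smallest element $a$ and largest element $b$, and write $e_I=(e_n)_{n\in I}$. A continuous non-negative function of $e_I\in[0,\infty)^I$ is a \emph{Bernstein function} if it is smooth in the interior and all its derivatives of each order $M\ge1$, multiplied by $(-1)^{M-1}$, are non-negative (see \cite{ssv} for one variable).

Let $\CC_+$ be the open upper half plane. We call the function a \emph{Pick function} of $e_I$ if it extends continuously from $(0,\infty)^I$ to $(0,\infty)^I\cup\CC_+^I$, and the extension is holomorphic with non-negative imaginary part on $\CC_+^I$. There is at most one continuous extension that is holomorphic on $\CC_+^I$, by Schwarz reflection on the lines $z\mapsto u+zv$ with $u,v\in(0,\infty)^I$. When we say that $F$ has one of these properties in $e_I$, we mean that it does so for all fixed non-negative values of the other variables.

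Our method is to subtract a supporting line from the concave sequence $\psi_n$. Write
\begin{equation}\label{support}
\psi_n=\psi_b+(n-b)w_b-\chi_n,\qquad
\chi_n=\begin{cases}\sum_{l=n+1}^b(w_l-w_b),&n\le b,\\[1mm] \sum_{l=b+1}^n(w_b-w_l),&n\ge b.\end{cases}
\end{equation}
By eq.~(\ref{worder}) all the $\chi_n$ are non-negative, and $\chi_{b-1}=\chi_b=0$. Let $\tilde e$ be the point obtained from $e$ by setting $e_I=0$, let $\tilde q$ be its polynomial, and put
\[ \xi(\tau)=q-\tilde q=\sum_{n\in I}e_n\tau^{d-n},\qquad R(\tau)=\sum_{0\le n\le d,\ n\notin I}\chi_n(\tau)\,e_n\tau^{d-n}\ge0. \]
Neither $\tilde q$ nor $R$ depends on $e_I$.

\begin{lemma}\label{replemma}
If $\chi_n$ vanishes identically for every $n\in I$, then throughout $\cE^+$
\begin{equation}\label{rep}
F(e)=F(\tilde e)+\int_0^\infty\ln\Big(1+\frac{\xi}{\tilde q}\Big)\,dw_b(\tau)+\int_0^\infty\Big(\frac1{\tilde q}-\frac1{\tilde q+\xi}\Big)R\,\frac{d\tau}\tau ,
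\end{equation}
and both integrals are finite.
\end{lemma}

\begin{proof}
By eq.~(\ref{support}) and the hypothesis, $\sum_n\psi_nP_n=\psi_b-bw_b+w_b\nu-R/q$. With $\tilde\nu$ the mean at $\tilde e$, eq.~(\ref{half}) gives
\begin{equation}\label{step}
F(e)-F(\tilde e)=\int_0^\infty\Big[w_b\,(\nu-\tilde\nu)+\frac R{\tilde q}-\frac Rq\Big]\frac{d\tau}\tau.
\end{equation}
The function
\[ \ell(\tau)=\ln\frac q{q^0}=\ln\Big(1+\sum_{n\ge2}\frac{e_n\tau^{1-n}}{1+\tau}\Big) \]
is non-increasing and tends to zero at infinity, and $\nu-\nu^0=-\tau\ell'$ by eq.~(\ref{mean}). Tonelli's theorem therefore gives
\[ \int_0^\infty w_b\,(\nu-\nu^0)\,\frac{d\tau}\tau=\int_0^\infty w_b\,(-\ell')\,d\tau=\int_0^\infty\ell\,dw_b, \]
which is finite by eq.~(\ref{integrable}). Subtract the same identity for $\tilde e$ and substitute into eq.~(\ref{step}).
\end{proof}

\begin{theorem}\label{main}
Let $\cM$ be any measurement, let $f$ be of the form (\ref{fclass}), and let $I,a,b$ be as above. The following are equivalent.
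\begin{itemize}
\item[(i)] $F$ is a Bernstein function of $e_I$.
\item[(ii)] $F$ is a Pick function of $e_I$.
\item[(iii)] Either $b\le a+1$, or each effect has rank at most $a$ or is a multiple of $\one$.
\end{itemize}
When they hold, $F$ has the L\'evy--Khintchine representation
\begin{equation}\label{LK}
F(e)=F(\tilde e)+\int\Big(1-\exp\Big(-\sum_{n\in I}e_nt_n\Big)\Big)\,d\mu,
\end{equation}
where $\mu$ is the image, under $(\tau,t)\mapsto(t_n)_{n\in I}=(t\tau^{d-n})_{n\in I}$, of the positive measure
\begin{equation}\label{mu}
\exp(-t\tilde q(\tau))\Big[\frac{dw_b(\tau)}t+\frac{R(\tau)\,d\tau}\tau\Big]dt\qquad\mbox{on }(0,\infty)^2.
\end{equation}
\end{theorem}

\begin{proof}
\emph{(iii) implies (i) and (ii).} If $b\le a+1$ then $I\subseteq\{b-1,b\}$, so $\chi_n=0$ on $I$. In the other case of (iii), Property \ref{strict} gives $w_{a+1}=\cdots=w_d$, and again $\chi_n=0$ on $I$. So eq.~(\ref{rep}) holds. Substituting
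\begin{equation}\label{scalar}
\ln\Big(1+\frac\xi{\tilde q}\Big)=\int_0^\infty(1-e^{-t\xi})e^{-t\tilde q}\,\frac{dt}t,\qquad
\frac1{\tilde q}-\frac1{\tilde q+\xi}=\int_0^\infty(1-e^{-t\xi})e^{-t\tilde q}\,dt
\end{equation}
gives eqs.~(\ref{LK}) and (\ref{mu}). Differentiating eq.~(\ref{LK}) gives (i).

For (ii), consider the open set of complex $e_I$ for which there is a $\theta$ with $|\theta|<\pi/2$ and $\Re(e^{-i\theta}e_n)>0$ for all $n\in I$. It contains both $(0,\infty)^I$ and $\CC_+^I$. Put $\xi_1=\sum_{n\in I}\tau^{d-n}$. Near each point of the set there is a constant $C$ such that
\[ |\xi|\le C\xi_1,\qquad|\tilde q+s\xi|\ge C^{-1}(\tilde q+s\xi_1)\qquad(\tau>0,\ 0\le s\le1). \]
Since $\ln(1+\xi/\tilde q)=\int_0^1\xi\,ds/(\tilde q+s\xi)$, both integrands in eq.~(\ref{rep}) are bounded in modulus by $C^2$ times their values at $e_I=(1,\ldots,1)$. So eq.~(\ref{rep}) is holomorphic on this set. On $\CC_+^I$ we have $\Im\xi>0$, and both integrands have non-negative imaginary part.

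\medskip
\emph{Preparation for the converses.} Suppose that (iii) fails, and put $c=a+1$, so that $a<c<b$. By Property \ref{strict} there is a point $\tau_0>0$ at which all the weights are continuous and $w_c(\tau_0)>w_{c+1}(\tau_0)$. This time we subtract the chord of $\psi_n$ between $a$ and $b$:
\begin{equation}\label{chord}
\psi_n=\psi_b+(n-b)\bar w+\gamma_n,\qquad\bar w=\frac{w_{a+1}+\cdots+w_b}{b-a}.
\end{equation}
Then $\gamma_a=\gamma_b=0$, every $|\gamma_n|$ is at most a constant times $w_1$, and
\[ \gamma_c(\tau_0)=w_c(\tau_0)-\bar w(\tau_0)>0. \]

\medskip
\emph{Failure of (i).} Choose positive values of the variables other than $e_c$ so that
\[ \sum_{n=0}^d(n-c)\,e_n\tau_0^{d-n}=0. \]
This is possible because $e_a$ and $e_b$ appear with opposite signs. The equation says that $\nu(\tau_0)=c$, whatever the value of $e_c$. As $e_c\to\infty$ we have $P_c(\tau_0)\to1$. Fix $e_c$ so large that $\Gamma=\sum_n\gamma_nP_n$ is positive at $\tau_0$.

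From eq.~(\ref{PG}), $\tau P_n'=(\nu-n)P_n$. Hence $\tau\nu'$ is minus the variance of the distribution $P_n$, and $\nu$ is strictly decreasing. Let $\phi$ be the function $P_a^{b-c}P_b$, rescaled so that $\phi(\tau_0)=1$. Then
\[ \tau\phi'=(b-a)(\nu-c)\,\phi. \]
So $\phi$ increases strictly up to $\tau_0$ and decreases strictly afterwards. Also $\phi=O((1+\tau)^{-2})$.

In eq.~(\ref{der}) take $N(b-c)$ of the indices equal to $a$ and $N$ equal to $b$. Then $M=N(b-a)$ and the indices sum to $Mc$. By eq.~(\ref{chord}) the square bracket equals $M\bar w(c-\nu)-M\Gamma$. So the right-hand side of eq.~(\ref{der}) is a positive multiple of
\begin{equation}\label{competition}
-\int_0^\infty\bar w\,(\phi^N)'\,d\tau-M\int_0^\infty\phi^N\Gamma\,\frac{d\tau}\tau
=\int_0^\infty\phi^N\,d\bar w-M\int_0^\infty\phi^N\Gamma\,\frac{d\tau}\tau.
\end{equation}
There are no boundary terms, since $\bar w(0^+)=0$ and $\bar w=o(\tau^2)$.

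The first integral on the right is at most $\int\phi\,d\bar w$, which is finite by eq.~(\ref{integrable}). For the second, take an interval $J$ around $\tau_0$ on which $\Gamma$ has a positive lower bound. Near $\tau_0$ we have $\phi\ge1-C(\tau-\tau_0)^2$, so the integral over $J$ is at least a positive constant times $N^{-1/2}$. Outside $J$ we have $\phi\le\kappa$ for some $\kappa<1$, so the rest is bounded in modulus by $\kappa^{N-1}\int\phi|\Gamma|\,d\tau/\tau=O(\kappa^N)$. Since $M=N(b-a)$, the expression (\ref{competition}) tends to $-\infty$ as $N\to\infty$. Thus a derivative in $e_a$ and $e_b$ has the wrong sign, and (i) fails.

\medskip
\emph{Failure of (ii).} Now set $e_n=0$ for $n\notin\{0,1,a,c,b\}$, and put
\[ g(\tau)=\frac{q(\tau)}{\tau^{d-b}}=\tau^b+\tau^{b-1}+e_a\tau^{b-a}+e_c\tau^{b-c}+e_b,\qquad h(\tau)=\sum_{n\le b}\gamma_n(\tau)\,e_n\tau^{b-n}. \]
Given $e_c>0$, determine real $e_a$ and $e_b$ by $g(\tau_0)=g'(\tau_0)=0$. As $e_c\to\infty$,
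\[ e_a=-\frac{b-c}{b-a}\,\frac{e_c}{\tau_0}+O(1),\qquad e_b=-\frac{\tau_0^{b-c}}{b-a}\,e_c+O(1), \]
and $h(\tau_0)=\gamma_c(\tau_0)\tau_0^{b-c}e_c+O(1)$. Fix $e_c$ so large that $e_a<0$, $e_b<0$ and $h(\tau_0)>0$. The coefficients of $g$ then have three changes of sign. By Descartes' rule, $g$ has at most one positive zero other than $\tau_0$, and such a zero is simple. Moreover $g(0)\ne0$.

Keep the variables outside $I$ at these non-negative values. After cancelling $\tau^{d-b}$ from each $P_n$, eq.~(\ref{half}) is holomorphic in $e_I$ wherever $q/\tau^{d-b}$ has no zero on $[0,\infty)$. This open set contains $(0,\infty)^I$ and $\CC_+^I$, so eq.~(\ref{half}) is the only candidate for the extension in (ii). The set also contains our chosen point with $e_b$ replaced by $e_b+i\epsilon$, $\epsilon>0$. That point is in the closure of $\CC_+^I$, so (ii) would force $\Im F\ge0$ there. At that point eq.~(\ref{chord}) gives
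\[ \sum_n\psi_nP_n=\psi_b+\frac{h-\bar w\tau g'}{g+i\epsilon},
\qquad\mbox{and so}\qquad
\Im F=-\int_0^\infty(h-\bar w\tau g')\,\frac{\epsilon}{g^2+\epsilon^2}\,\frac{d\tau}\tau. \]

Let $\epsilon\downarrow0$. On a small interval around $\tau_0$, the factor $h-\bar w\tau g'$ has a positive lower bound and $|g|\le C(\tau-\tau_0)^2$. This part of the integral is therefore at least a positive constant times $\epsilon^{-1/2}$. A small interval around a simple zero of $g$ contributes $O(1)$. Elsewhere $|g|\ge C^{-1}(1+\tau)^b$ and $|h-\bar w\tau g'|\le Cw_1(\tau)(1+\tau)^b$, so the contribution is $O(\epsilon)$ by eq.~(\ref{integrable}). Hence $\Im F\to-\infty$, and (ii) fails.
\end{proof}

Take $I=\{2,\ldots,d\}$. For $d\le3$ condition (iii) holds for every measurement. For $d\ge4$ it holds exactly when each effect has rank at most two or is a multiple of $\one$. In these cases the measure (\ref{mu}) for $S$ is
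\[ e^{-t(\tau^d+\tau^{d-1})}\Big[\frac{\lambda_d}t+(1+\lambda_2-2\lambda_d)\tau^d+(\lambda_2-\lambda_d)\tau^{d-1}\Big]d\tau\,dt. \]
The square bracket is $1/t$ for $H$ and $\tau^d$ for $Q$. For $d\ge3$, the substitution $t=t_d$, $\tau=t_{d-1}/t_d$ turns these into the two densities in Theorem 1 of \cite{jm}. Property \ref{NW} applies the criterion to the Nichols--Wootters entropies.

We turn to the two questions raised in \cite{jm}. Suppose that (iii) holds, and fix the variables outside $I$. Let $A=(A_n)_{n\in I}$ be positive semidefinite matrices of a common size, which need not commute. Define $F(A)$ by eq.~(\ref{rep}) with $\xi(\tau)=\sum_{n\in I}\tau^{d-n}A_n$. The integrals converge in norm, by comparison with the scalar point $(\|A_n\|)_{n\in I}$. For commuting $A_n$ this is the usual joint functional calculus, which is the setting of \cite{amy}.

\begin{theorem}\label{operator}
Suppose that (iii) holds; in particular, $F$ may be $H$ or $Q$ with $I=\{2,\ldots,d\}$.\\
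(a) If $A_n\le A_n'$ for all $n\in I$, then $F(A)\le F(A')$. Moreover $F$ is jointly operator concave.\\
(b) Let $A$ and $A'$ each be a commuting tuple, with joint eigenvalues $\alpha$, $\alpha'$ and joint spectral projectors $\Pi_\alpha$, $\Pi'_{\alpha'}$. The two tuples need not commute with each other. Then
\[ \tr\big[F(A+A')-F(A)-F(A')\big]\ge\sum_{\alpha,\alpha'}\big[F(\alpha+\alpha')-F(\alpha)-F(\alpha')\big]\tr\Pi_\alpha\Pi'_{\alpha'}. \]
\end{theorem}

\begin{proof}
(a) For each $\tau$ the map $A\mapsto\xi(\tau)$ is linear and preserves order. The functions $\ln(1+x/\tilde q)$ and $1/\tilde q-1/(\tilde q+x)$ are operator monotone and operator concave on $[0,\infty)$ \cite{bhatia}, and eq.~(\ref{rep}) integrates them against positive measures.

(b) We follow Audenaert's argument for one variable \cite{audenaert}. The terms in $F(A)$ and $F(A')$ are the same on the two sides, so it suffices to show that $\tr F(A+A')\ge\sum F(\alpha+\alpha')\tr\Pi_\alpha\Pi'_{\alpha'}$. Eq.~(\ref{LK}) remains valid for matrices, because eq.~(\ref{scalar}) is applied to the single matrix $\xi(\tau)$. The Golden--Thompson inequality \cite{bhatia} gives
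\[ \tr e^{-\sum_nt_n(A_n+A_n')}\le\sum_{\alpha,\alpha'}e^{-\sum_nt_n(\alpha_n+\alpha_n')}\tr\Pi_\alpha\Pi'_{\alpha'}. \]
Subtract both sides from $\tr\one=\sum\tr\Pi_\alpha\Pi'_{\alpha'}$ and integrate against $\mu$.
\end{proof}

\section{Concluding remarks}

The resemblance between $H$ and $Q$ observed in \cite{jm} has a simple source. Every measurement determines a concave sequence $\psi_n$, and $F$ is a Bernstein function of the variables in any range of indices on which that sequence is linear. For $H$ it is linear from $n=0$ onwards, and for $Q$ it is constant from $n=1$ onwards. Any sequence is linear on two adjacent indices, which is why monotonicity holds for all measurements.

The ingredients also have a probabilistic reading. Let $Z_1,\ldots,Z_d$ be independent, with $\Pr[Z_i>t]=1/(1+t)$. Then $\Pr[x_iZ_i>\tau]=x_i/(x_i+\tau)$, so $P_n(\tau)$ is the probability that exactly $n$ of the $x_iZ_i$ exceed $\tau$. For $k\ge2$, $Q_k$ is therefore the mean of the $k$th largest of these variables, and $H-Q$ is the mean of their sum with the largest omitted.

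It is essential that the outcome of the measurement is retained. For $d=3$ the channel $\rho\mapsto(\one-\rho^T)/2$ sends the spectra $(\frac12,\frac12,0)$ and $(\frac23,\frac16,\frac16)$ to $(\frac14,\frac14,\frac12)$ and $(\frac16,\frac5{12},\frac5{12})$, in every basis. Both outputs have $e_2=\frac5{16}$, and their values of $e_3$ are $\frac{27}{864}$ and $\frac{25}{864}$. The order of the entropies is thus reversed, so eq.~(\ref{mono}) does not extend to the average output entropy of an arbitrary channel. Our proof also depends on the complex field, through eq.~(\ref{GN}). We do not know whether eq.~(\ref{mono}) holds for averages over the real orthogonal group.

\section{Appendix: properties of $S$ and $F$}

The first three properties use only Section \ref{halfaxis}. The others are consequences of Section \ref{bernstein}.

\begin{property}\label{strict}
Let $1\le k<d$. If each effect has rank less than $k$ or is a multiple of $\one$, then $w_k=\cdots=w_d$. Otherwise $w_k(\tau_0)>w_{k+1}(\tau_0)$ at some point $\tau_0$ where all the weights are continuous.
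\end{property}

\begin{proof}
Let $B$ be an effect and put $L=B^{1/2}$. If $B=\beta\one$ then every $\delta_l(B)$ equals $\beta$. If $B$ has rank less than $k$, then almost surely $L\cV_k$ is the whole range of $L$, and $\delta_l(B)=0$ for $l\ge k$. This proves the first statement.

Next suppose that $B$ has rank at least $k$ and that $\delta_k(B)=\delta_{k+1}(B)$ almost surely. We claim that $B$ is a multiple of $\one$. Let $\Pi$ project onto $(L\cV_k)^\perp$, and put $Y=L\Pi L$. This positive semidefinite matrix vanishes on $\cV_k$, and it is non-zero because $\dim\cV_k=k-1$. Now $\delta_k=\|\Pi Lu_1\|^2$, while $\delta_{k+1}$ is the squared distance from $\Pi Lu_1$ to the span of $\Pi Lu_{k+1}$. So their equality means that $u_1^\dagger Yu_{k+1}=0$.

Given $\cV_k$, the pair $(u_1,u_{k+1})$ is a uniformly distributed orthonormal pair in $\cV_k^\perp$. Hence, for almost every $\cV_k$, the matrix $Y$ is a multiple $\beta>0$ of the projector onto $\cV_k^\perp$. In particular $\ker L\subseteq\cV_k$ almost surely, which forces $L$ to be invertible. The vector $L^{-1}u_{k+1}$ is orthogonal to $L\cV_k$, so $YB^{-1}u_{k+1}=u_{k+1}$. Therefore
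\[ \beta\,u_1^\dagger B^{-1}u_{k+1}=u_1^\dagger YB^{-1}u_{k+1}=0. \]
By continuity $u^\dagger B^{-1}v=0$ for all orthonormal pairs $u,v$, and the claim follows.

So if the hypothesis of the first statement fails, some effect has $\delta_k>\delta_{k+1}$ with positive probability. On that event the set $\{\tau:\tau\delta_{k+1}<\sigma\le\tau\delta_k\}$ has positive length for every $\sigma>0$. By Tonelli's theorem $\int(w_k-w_{k+1})\,d\tau>0$. The weights are monotone, so they have only countably many discontinuities, and a suitable $\tau_0$ exists.
\end{proof}

\begin{property}\label{derivs}
Eq.~(\ref{der}) holds for $M\ge1$ and $2\le n_i\le d$. Consequently $(-1)^{M-1}\partial^MF/\partial e_{n_1}\cdots\partial e_{n_M}$ does not decrease when two indices $n_i<n_j$ are replaced by $n_i+1$ and $n_j-1$.
\end{property}

\begin{proof}
The sum $\sum_n\psi_nP_n$ is the quotient of $\sum_n\psi_ne_n\tau^{d-n}$ by $q$, and both are affine in the $e_n$. In Leibniz's rule at most one derivative falls on the numerator, which gives eq.~(\ref{der}). The replacement leaves the product in eq.~(\ref{der}) unchanged, and adds $w_{n_i+1}-w_{n_j}\ge0$ to the square bracket.
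\end{proof}

For $H$ and $Q$ the added term is zero, in agreement with the observation in \cite{jm} that their derivatives are determined by the order and the sum of the indices.

\begin{property}\label{closed}
For $k\ge2$ and any $X\ge0$ put $Q_k(X)=\int_0^\infty G_k(\tau;X)\,d\tau$. Then
\[ S(\rho)=Q(\rho)+\sum_{k=2}^d\frac{k-1}{d-k+1}\,Q_k(\rho)\sum_jQ_k(B_j). \]
A projector of rank $r$ has $Q_k=(r-k+1)_+/(k-1)$.
\end{property}

\begin{proof}
For a projector of rank $r$ and $2\le n\le r$,
\[ \int_0^\infty P_n\,d\tau=\binom rn\int_0^\infty\frac{\tau^{r-n}}{(1+\tau)^r}\,d\tau=\frac r{n(n-1)}. \]
Summing over $k\le n\le r$ gives the second statement. Integrating eq.~(\ref{twirleq}) with $X=\one$ gives $Q_k(B)=\av{\delta_k(B)}Q_k(\one)$. Now substitute into eq.~(\ref{Ssum}).
\end{proof}

Related trace averages have been computed by Schur function expansions, for Gaussian matrices in \cite{tv} and for compressions in \cite{zzm}.

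\begin{property}\label{monotone}
$F$ is strictly increasing in each of $e_2,\ldots,e_d$ on $\cE^+$, so eq.~(\ref{mono}) holds. In the interior of $\cE^+$,
\[ \pder S{e_k}\ge\lambda_k\pder H{e_k}+(1-\lambda_k)\pder Q{e_k}\ge\pder Q{e_k}. \]
\end{property}

\begin{proof}
Use eq.~(\ref{rep}) with $I=\{k\}$. We have $R\ge\chi_0\tau^d\ge(w_1-w_k)\tau^d$, and $w_1$ is not identically zero. So at least one of the measures $dw_k$ and $R\,d\tau$ is non-zero, which gives strict monotonicity. For the entropy, $w_k=\lambda_k\tau$ and
\[ \pder S{e_k}=\int_0^\infty\frac{\tau^{d-k}}q\Big[\lambda_k+\frac R{\tau q}\Big]d\tau\ge\int_0^\infty\frac{\tau^{d-k}}q\big[\lambda_k+(1-\lambda_k)P_0\big]d\tau. \]
The first square bracket equals $1$ for $H$, and equals $P_0\le1$ for $Q$.
\end{proof}

\begin{property}\label{capacity}
Let $X,X'\ge0$ satisfy $e_k(X)\le e_k(X')$ for $1\le k\le d$, with no normalisation of the traces. Let $K$ be a random matrix with $d$ columns whose distribution is invariant under right multiplication by unitaries. Then
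\[ \mathbb{E}\ln\det(\one+KXK^\dagger)\le\mathbb{E}\ln\det(\one+KX'K^\dagger). \]
\end{property}

\begin{proof}
By invariance it suffices to treat $KU$ with $K$ fixed, and we may replace $K$ by the square matrix $(K^\dagger K)^{1/2}$. Eq.~(\ref{logdet}) with $\sigma=1$ then has the form (\ref{half}), with $w_k(\tau)=\Pr[\tau\delta_k\ge1]$ and with $q^0$ replaced by $\tau^d$. These weights are bounded and vanish near $0$, and $P_n-P_n^0=O(1/\tau)$, so the integrals converge. The function $\ell=\ln(q/\tau^d)$ is non-increasing and tends to zero. So the proof of Lemma \ref{replemma} applies with $I=\{k\}$ for every $1\le k\le d$, and eq.~(\ref{rep}) shows that the average is non-decreasing in $e_k$.
\end{proof}

\begin{property}\label{NW}
The Nichols--Wootters entropies $H=\cR_1\ge\cdots\ge\cR_d=Q$ of \cite{nw} are Bernstein and Pick functions of each $e_k$ and of each consecutive pair. They have either property in $(e_2,\ldots,e_d)$ jointly if and only if $r\in\{1,d-1,d\}$, where $r$ is the index of $\cR_r$.
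\end{property}

\begin{proof}
The case $r=1$ is the trivial measurement. For $r\ge2$ it is shown in \cite[Section 2.3]{zzm} that
\[ \cR_r(\rho)=\sum_{l=1}^{d-r+1}c_l\av{\tr\eta(\Pi_lU\rho U^\dagger\Pi_l)-\tr\eta(\Pi_lU\rho_0U^\dagger\Pi_l)},\qquad c_l=\frac{r\binom{d-l-1}{r-2}}{\binom{d-1}{r-1}}, \]
where $\Pi_l$ is a projector of rank $l$. We have $\sum_llc_l=d$. So $\cR_r=S$ for the measurement that has a Kraus operator $\big(c_l/\binom dl\big)^{1/2}\Pi$ for each coordinate projector $\Pi$ of each rank $1\le l\le d-r+1$. None of its effects is a multiple of $\one$, and their largest rank is $d-r+1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{jm} R.~Jozsa and G.~Mitchison, ``Symmetric polynomials in information theory: entropy and subentropy'', {\em J. Math. Phys.} {\bf 56}, 062201 (2015). arXiv:1404.7694.

\bibitem{jrw} R.~Jozsa, D.~Robb and W.~K.~Wootters, ``Lower bound for accessible information in quantum mechanics'', {\em Phys. Rev. A} {\bf 49}, 668--677 (1994).

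\bibitem{sra} S.~Sra, ``Logarithmic inequalities under an elementary symmetric polynomial dominance order'', arXiv:1509.05902 (2015).

\bibitem{mj04} G.~Mitchison and R.~Jozsa, ``Towards a geometrical interpretation of quantum-information compression'', {\em Phys. Rev. A} {\bf 69}, 032304 (2004).

\bibitem{fannes} M.~Fannes, ``Monotonicity of the von Neumann entropy expressed as a function of R\'enyi entropies'', arXiv:1310.5941 (2013).

\bibitem{silhavy} M.~\v{S}ilhav\'y, ``A functional inequality related to analytic continuation'', Preprint 37-2015, Institute of Mathematics, Academy of Sciences of the Czech Republic (2015).

\bibitem{nw} S.~R.~Nichols and W.~K.~Wootters, ``Between entropy and subentropy'', {\em Quantum Inf. Comput.} {\bf 3}, 1--14 (2003). arXiv:quant-ph/0207010.

\bibitem{zzm} L.~Zhang, W.~Zhang and H.~Ma, ``Subadditivity and the failure of strong subadditivity in the Nichols--Wootters family of entropies'', arXiv:2611.15431 (2026).

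\bibitem{gn} I.~M.~Gelfand and M.~A.~Naimark, ``Unitary representations of the classical groups'', {\em Trudy Mat. Inst. Steklov} {\bf 36} (1950).

\bibitem{kk} M.~Kieburg and H.~K\"osters, ``Exact relation between singular value and eigenvalue statistics'', arXiv:1601.02586 (2016).

\bibitem{ssv} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, ``Bernstein functions: theory and applications'', De Gruyter Studies in Mathematics 37 (2012).

\bibitem{amy} J.~Agler, J.~E.~McCarthy and N.~J.~Young, ``Operator monotone functions and L\"owner functions of several variables'', {\em Ann. Math.} {\bf 176}, 1783--1826 (2012).

\bibitem{bhatia} R.~Bhatia, ``Matrix analysis'', Graduate Texts in Mathematics 169, Springer (1997).

\bibitem{audenaert} K.~M.~R.~Audenaert, ``Trace inequalities for completely monotone functions and Bernstein functions'', {\em Linear Algebra Appl.} {\bf 437}, 601--611 (2012).

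\bibitem{tv} G.~H.~Tucci and M.~V.~Vega, ``A note on functional averages over Gaussian ensembles'', arXiv:0910.0575 (2009).

\end{thebibliography}
\end{document}
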